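\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}[section]

\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\fe{\mathfrak e}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\bC{{\mathbb C}}
\newcommand\bE{{\mathbb E}}
\newcommand\bI{{\mathbb I}}
\newcommand\bM{{\mathbb M}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
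\newcommand\bZ{{\mathbb Z}}
\newcommand\bfL{{\mathbf L}}
\newcommand\Minit{\mathcal M_{\mathrm{init}}}
\newcommand\Const{C_\#}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Heat equation from a chaotically forced chain]{Heat equation from a chaotically forced chain:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Canestrari, Liverani and Olla that the mean energy of a harmonic chain in a fast chaotic magnetic-like field obeys the heat equation. The proof allows a field with time scale $N^{-\alpha}$ for any $\alpha>2$, instead of $\alpha>6$, and gives a smaller error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fourier's theory of heat is two centuries old, and explaining it from the motion of atoms remains a basic task of statistical mechanics. In mathematical terms, one takes $N$ interacting particles, rescales space by $N$ and time by $N^2$, and asks whether the distribution of the energy approaches a solution of the heat equation.

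A harmonic chain does not behave in this way, since it carries energy ballistically \cite{RLL}. Diffusion is restored by adding a noise that conserves the energy, and such stochastic chains are by now well understood \cite{BO05,Lu14,KOS18,KLO23}. Recent results include a law of large numbers \cite{KOS26} and the treatment of interactions of growing range \cite{LW26}.

Canestrari, Liverani and Olla \cite{CLO} showed that the noise can be replaced by a deterministic force. In their model each velocity is rotated by a field that an expanding map updates at time intervals $\ve$. For $\ve\le N^{-\alpha}$, $\alpha>6$, they obtain the heat equation for the mean energy, with an error bound valid for all times. Their proof, the only one we know of, has two halves. The first compares the dynamics with a diffusion process, by propagating Dolgopyat's standard pairs \cite{Do05} and estimating, term by term, an expansion on time intervals of length $\ve^{5/6}$. The second closes the equation for the energy by means of a fluctuation-dissipation relation, a local equilibrium theorem and an equipartition theorem.

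In this paper we keep the division into two halves and replace each of them with a brief computation. Three observations make this possible.

First, in suitable complex coordinates the chain evolves by unitary matrices. If the covariance is measured in the trace norm, the whole field acts on it as one commutator, bounded uniformly in $N$. Hence the expansion in $\ve$ requires no estimates of sums over sites.

Second, since the equations are linear, we do not need to propagate a class of measures. The covariance, resolved according to the current state of the field, satisfies a closed recursion. A crude bound on its derivatives shows that the field forgets the chain in logarithmically many steps. The limiting generator can then be read off from a single step of the dynamics.

Third, each Fourier mode of the energy is close to an explicit approximate eigenvector of that generator, found by multiplying $2\times2$ matrices. The heat equation, for all times at once, follows by summing a geometric series.

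Each ingredient has a history. The coordinates are a variant of the wave function used in the Wigner function method \cite{KOS18,KOS26}. Density matrices resolved according to the environment go back to Pillet \cite{Pi85}. Kang and Schenker \cite{KS09} combined them with perturbation theory in the wave number to prove diffusion for a Schr\"odinger equation with a Markovian potential. Our derivative bound is a Lasota--Yorke inequality \cite{LY73}, and we use it one site at a time, as is done for coupled map lattices \cite{KL06}. Stepping back in time to gain independence is the classical device of \cite{Kh66,PV73}. Finally, the first order term of our eigenvector corresponds to the fluctuation-dissipation relation of \cite{BO05,CLO}, and Fourier modes are also the source of the uniformity in time in \cite{CLO}. Our contribution is the way these ideas are combined. No result of the above papers is needed in the proof.

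%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model and the result}\label{sec:model}
Fix $\omega_0>0$, $b\in\cC^\infty(\bT,\bR)$ and $f\in\cC^\infty(\bT,\bT)$ with $f'\ge\lambda>1$, where $\bT=\bR/\bZ$. Let $N\ge2$ and $\ve\in(0,1)$. For $\theta\in\bT^N$ we write $\theta^n=(f^n(\theta_x))_{x\in\bZ_N}$. The configuration $z=(q_x,p_x)_{x\in\bZ_N}$, with $q_x,p_x\in\bR^2$, evolves by
\begin{equation}\label{eq:det}
\dot q_x=p_x,\qquad
\dot p_x=(\Delta-\omega_0^2)q_x+\ve^{-\frac12}\,b\big(\theta_x^{\lfloor t/\ve\rfloor}\big)Jp_x,
\end{equation}
where $\Delta q_x=q_{x+1}+q_{x-1}-2q_x$ and $J(a_1,a_2)=(a_2,-a_1)$. The local energy and the energy shell are
\[
\fe_x(z)=\tfrac12\big(|p_x|^2+|q_x-q_{x-1}|^2+\omega_0^2|q_x|^2\big),\qquad
\Sigma_N=\Big\{z:\sum_x\fe_x(z)=N\Big\}.
\]
Let $\rho_\star$ be the invariant probability density of $f$ (see Appendix \ref{app:decay}), and set
\begin{equation}\label{eq:gamma}
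c_j=\int_\bT b\,(b\circ f^j)\,\rho_\star,\qquad \gamma=\frac{c_0}2+\sum_{j\ge1}c_j .
\end{equation}
The standing assumptions, as in \cite{CLO}, are $\int_\bT b\rho_\star=0$ and $\gamma>0$.

Only the initial condition $(z(0),\theta)$ is random. Its law is taken from the general class of \cite[Section 4.3]{CLO}, which we now recall. The constants $C_0>0$ and $\delta_0\in(0,1)$ have specific values there, while here they are arbitrary.

\begin{definition}\label{def:init}
A \emph{standard pair} consists of
\begin{itemize}
\item a box $\bI=\prod_xI_x\subset\bT^N$ with sides of length in $[\frac12\delta_0\ve^{16},\delta_0\ve^{16}]$;
\item a map $G\in\cC^2(\bI,\Sigma_N)$ with $\|\partial_{\theta_x}G\|\le C_0\sqrt{N\ve}$ for all $x$;
\item probability densities $\rho_x\in\cC^1(I_x)$ with $|\rho_x'|\le C_0\rho_x$.
\end{itemize}
Its measure is the law of $(G(\theta),\theta)$ when $\theta$ has density $\prod_x\rho_x(\theta_x)$. We call $\Minit(N,\ve)$ the weakly closed convex hull of these measures.
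\end{definition}

For example, taking $G$ constant, one sees that $\Minit(N,\ve)$ contains every product of a probability measure on $\Sigma_N$ with densities $\rho_x\in\cC^1(\bT)$ such that $|\rho'_x|\le C_0\rho_x$.

Given a probability measure $\cE_0$ on $\bT$, let $\cE(t,du)$ be the weak solution of
\begin{equation}\label{eq:PDE}
\partial_t\cE=\frac D{2\gamma}\partial_u^2\cE,\qquad\cE(0)=\cE_0,\qquad
D=\frac2{2+\omega_0^2+\omega_0\sqrt{\omega_0^2+4}}.
\end{equation}
Equivalently, its coefficients $\widehat\cE(t,k)=\int_\bT e^{2\pi iku}\cE(t,du)$ are
\begin{equation}\label{eq:PDEk}
\widehat\cE(t,k)=e^{-\widetilde Dk^2t}\,\widehat\cE(0,k),\qquad\widetilde D=2\pi^2D/\gamma.
\end{equation}
For an initial measure $\mu_N$, we define the microscopic analogue of these coefficients, and the initial discrepancy, by
\[
\begin{split}
\xi_N(t,k)&=\frac1N\sum_{x\in\bZ_N}e^{2\pi ikx/N}\,\bE_{\mu_N}\big[\fe_x(z(N^2t))\big],\\
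\Psi(N;\mu_N)&=\sum_{k\ne0}|k|^{-7}\big|\xi_N(0,k)-\widehat\cE(0,k)\big|.
\end{split}
\]

\begin{theorem}[Main Theorem]\label{thm:main}
For each $\alpha>2$ there is a constant $C_\star$, depending only on $\alpha,\omega_0,b,f,C_0,\delta_0$, with the following property. Let $N\ge2$, $\ve\le N^{-\alpha}$, $\mu_N\in\Minit(N,\ve)$, and let $\cE_0$ be a probability measure on $\bT$. Then, for all $\vf\in\cC^7(\bT,\bR)$ and all $t\ge0$,
\[
\begin{split}
&\left|\bE_{\mu_N}\Big[\frac1N\sum_{x\in\bZ_N}\vf\Big(\frac xN\Big)\fe_x(z(N^2t))\Big]-\int_\bT\vf(u)\,\cE(t,du)\right|\\
&\hskip2.5cm\le C_\star\|\vf\|_{\cC^7}\Big\{e^{-\widetilde Dt}\Psi(N;\mu_N)+N^{-1}+N^{1-\frac\alpha2}(\ln N)^2\Big\}.
\end{split}
\]
\end{theorem}

The proof is completed in Section \ref{sec:final}.

\subsection{Comments on the statement}\ \\
The Main Theorem of \cite{CLO} concerns $\alpha>6$ and sequences $\mu_N\in\Minit(N,\ve_N)$ whose mean energy profiles converge to $\cE_0$, so that $\Psi(N;\mu_N)\to0$. In place of our last two terms it has $N^{-\beta_\star}(\ln N)^2$, with $\beta_\star=\min\{1,\frac\alpha6-1\}$.\footnote{We read that statement as its proof indicates: $N\ge2$, the weights in $\Psi$ are $|k|^{-7}$, and the inequality, whose right side depends on $t$, holds for each $t\ge0$.} Our two terms are of order $N^{-1}$ as soon as $\alpha>4$, so Theorem \ref{thm:main} contains that result.

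Like \cite{CLO}, we treat only the mean of the energy, and we do not address the case of $\ve$ independent of $N$.

\begin{notation}
From now on $N$, $\ve$ and $\mu_N\in\Minit(N,\ve)$ are fixed, and $\bE=\bE_{\mu_N}$. The symbol $\Const$ denotes constants that depend only on $\omega_0,b,f,C_0,\delta_0$, and $\cO(a)$ is a quantity of norm at most $\Const a$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics: a unitary formulation}\label{sec:unitary}
We identify $\bR^2$ with $\bC$, so that $q,p\in\bC^N$ and $J$ is multiplication by $-i$.

A $2\pi$-periodic function $m$ defines an operator on $\bC^N$, denoted by the same letter, which multiplies the plane wave $(e^{i\zeta x})_x$, $\zeta\in\frac{2\pi}N\bZ$, by $m(\zeta)$. This \emph{multiplier} has norm at most $\sup|m|$, and all its diagonal entries equal
\[
\av(m)=\frac1N\sum_{j=1}^Nm(2\pi j/N).
\]
In the same way, functions with values in the $2\times2$ matrices act on $\bC^N\oplus\bC^N$, scalars being identified with multiples of the identity. Set
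\[
\omega(\zeta)=\sqrt{\omega_0^2+2-2\cos\zeta},\qquad
Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
w=\frac1{\sqrt{2N}}\begin{pmatrix}\omega q\\p\end{pmatrix}\in\bC^{2N}.
\]
The function $\omega$ is smooth and $\omega\ge\omega_0$. Since $\omega^2=\omega_0^2-\Delta$, the shell $\Sigma_N$ becomes the sphere $\|w\|=1$. Let $P_x$ be the orthogonal projection of $\bC^{2N}$ on the coordinate of $p_x$. Then \eqref{eq:det} reads
\[
\dot w=\big(A+\ve^{-\frac12}B(\theta^{\lfloor t/\ve\rfloor})\big)w,\qquad A=\omega Y,\qquad B(\theta)=-i\sum_xb(\theta_x)P_x .
\]
The matrices $A$ and $B(\theta)$ are anti-Hermitian, with operator norm at most $\Const$. The matrix $X=ww^*$ satisfies
\begin{equation}\label{eq:X}
\dot X=\big[A+\ve^{-\frac12}B(\theta^{\lfloor t/\ve\rfloor}),X\big].
\end{equation}
In particular, $X_n=X(n\ve)$ evolves by unitary conjugations:
\begin{equation}\label{eq:Xn}
X_{n+1}=V(\theta^n)X_nV(\theta^n)^*,\qquad V(\theta)=e^{\ve A+\sqrt\ve B(\theta)}.
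\end{equation}

On the space $\bM$ of complex $2N\times2N$ matrices we use the operator norm $\|\cdot\|$ and the trace norm $\|\cdot\|_1$. Recall that, for all $M,S\in\bM$, the numbers $|\Tr(MS)|$, $\|MS\|_1$ and $\|SM\|_1$ are at most $\|M\|\|S\|_1$, and that
\begin{equation}\label{eq:entries}
\max_{i,j}|S_{ij}|\le\|S\|_1\le\sum_{i,j}|S_{ij}|,\qquad\sum_i|S_{ii}|\le\|S\|_1 .
\end{equation}
Since $\|X(t)\|_1=\|w(t)\|^2=1$, the averages
\[
\langle M\rangle_t=\bE\big[\Tr(MX(t))\big]
\]
satisfy $|\langle M\rangle_t|\le\|M\|$.

\subsection{Fourier modes of the energy}\ \\
Given $k\in\bZ$, let $\kappa=2\pi k/N$. Let $U$ be multiplication by $e^{i\kappa x}$, acting on $\bC^N$ or on both blocks of $\bC^{2N}$. It commutes with every $P_x$. Moreover, testing on plane waves gives, for every multiplier $m$,
\begin{equation}\label{eq:shift}
m\,U=U\,m(\cdot+\kappa).
\end{equation}

\begin{lemma}\label{lem:mode}
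For all $t\ge0$ we have $\xi_N(t,k)=\langle U\rangle_{N^2t}+\cO(|\kappa|)$.
\end{lemma}
\begin{proof}
Let $\nabla$ be the multiplier $1-e^{-i\zeta}$, so that $(\nabla q)_x=q_x-q_{x-1}$. The kinetic terms cancel in the difference
\[
\frac1N\sum_xe^{i\kappa x}\fe_x-\Tr(UX)=\frac1{2N}\,q^*\big(\nabla^*U\nabla+\omega_0^2U-\omega U\omega\big)q .
\]
By \eqref{eq:shift}, moving $U$ to the left changes the matrix in parentheses by $\cO(|\kappa|)$ in operator norm. What is left is $U(\nabla^*\nabla+\omega_0^2-\omega^2)=0$. To conclude, note that $\|q\|^2\le2N\omega_0^{-2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evolution of the averages}\label{sec:averages}
\subsection{The generator and the one-step estimate}\ \\
Let $P=\sum_xP_x$ and define, for $M\in\bM$,
\begin{equation}\label{eq:gen}
\begin{split}
\cG M&=[M,A]+\gamma\,\cS M,\\
\cS M&=-\sum_x[P_x,[P_x,M]]=2\sum_xP_xMP_x-PM-MP .
\end{split}
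\end{equation}
This is the action on Hermitian forms of the generator of the chain whose velocities undergo independent Brownian rotations. We will use only the formula.

The chaotic nature of $f$ enters through the transfer operator
\[
\cL u(y)=\sum_{f(y')=y}\frac{u(y')}{f'(y')}.
\]
It is a contraction of $L^1(\bT)$, and a change of variables and the chain rule give
\begin{equation}\label{eq:L}
\int_\bT(g\circ f)\,u=\int_\bT g\,\cL u,\qquad(\cL u)'=\cL\big((u/f')'\big).
\end{equation}
It is classical, and proved in Appendix \ref{app:decay}, that $\rho_\star\in\cC^1$ and that, for some $\nu\in(0,1)$, all $u\in\cC^1(\bT,\bC)$ and all $n\ge0$,
\begin{equation}\label{eq:decay}
\Big\|\cL^nu-\rho_\star\int_\bT u\Big\|_{L^1}\le\Const\nu^n\big(\|u\|_{L^1}+\|u'\|_{L^1}\big).
\end{equation}
The choice $u=b\rho_\star$ shows that $|c_j|\le\Const\nu^j$. Let $L$ be the least integer such that $\nu^L\le N^{-3}\ve^{17}$. Then
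\begin{equation}\label{eq:Lsize}
1\le L\le\Const\ln(N/\ve).
\end{equation}

\begin{theorem}\label{thm:step}
For all $M\in\bM$ and all integers $n\ge2L$,
\[
\langle M\rangle_{(n+1)\ve}-\langle M\rangle_{n\ve}=\ve\langle\cG M\rangle_{n\ve}+\cO\big(\|M\|\ve^{\frac32}L^2\big).
\]
\end{theorem}

The proof, given in Section \ref{sec:proofstep}, rests on one lemma.

\subsection{Loss of memory}\ \\
The lemma says that, as far as second moments are concerned, the field at step $n+L$ is almost in equilibrium and almost independent of the chain at step $n$. This is the only place where Definition \ref{def:init} is used.

Let $\cT(\theta):\bM\to\bM$ be linear maps depending continuously on $\theta\in\bT^N$. We write $\|\cT\|$ for the supremum of their norms on $(\bM,\|\cdot\|_1)$, and we set $\overline\cT=\int_{\bT^N}\cT\rho_\star^{\otimes N}$.

\begin{lemma}\label{lem:memory}
For each such $\cT$ and all $n\ge0$,
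\[
\big\|\bE[\cT(\theta^{n+L})X_n]-\overline\cT\,\bE[X_n]\big\|_1\le\Const\,\ve\,\|\cT\| .
\]
\end{lemma}
\begin{proof}
The left side is the norm of the $\mu_N$-integral of a continuous function on $\Sigma_N\times\bT^N$. Hence the inequality passes to convex combinations and weak limits, and it suffices to consider one standard pair. For the same reason we may smooth the jumps of $\rho_x$ at the ends of $I_x$. We multiply $\rho_x$ by a smooth cutoff, which rises from $0$ to $1$ near one end and falls back near the other, and normalize. Since $\rho_x\le e^{C_0}|I_x|^{-1}$, we may thus assume that $z(0)=G(\theta)$, where $\theta$ has a density $\rho\in\cC^1(\bT^N)$, supported in the interior of $\bI$, with $\|\partial_x\rho\|_{L^1}\le\Const\ve^{-16}$. Here and below $\partial_x=\partial_{\theta_x}$.

For $S:\bT^N\to\bM$ let $\|S\|_{L^1}=\int\|S(\theta)\|_1d\theta$. Let $\cL_x$ be the operator $\cL$ acting on the variable $\theta_x$, and let $\Pi_xS=\rho_\star(\theta_x)\int_\bT S\,d\theta_x$. These are contractions of $L^1$, and operators with different indices commute. Set $\bfL=\prod_x\cL_x$ and
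\[
S_0=\rho X_0,\qquad S_{n+1}=\bfL(VS_nV^*),
\]
where $X_0$ is regarded as a function of $\theta$ through $G$. The functions $S_n$ are $\cC^1$, and $\|S_n\|_{L^1}\le1$. By \eqref{eq:Xn}, \eqref{eq:L} and induction on $n$, we have $\bE[\cT(\theta^n)X_n]=\int\cT S_n$ for every $\cT$. Therefore
\begin{equation}\label{eq:repr}
\bE[\cT(\theta^{n+L})X_n]-\overline\cT\,\bE[X_n]=\int_{\bT^N}\cT\Big(\bfL^LS_n-\rho_\star^{\otimes N}\int_{\bT^N}S_n\Big).
\end{equation}

Next we bound the derivatives of $S_n$. The bounds on $\rho$ and $G$ give $\|\partial_xS_0\|_{L^1}\le\Const\ve^{-16}$, and Duhamel's formula gives $\|\partial_xV\|\le\sqrt\ve\,\|b'\|_\infty$. By \eqref{eq:L},
\[
\|\partial_xS_{n+1}\|_{L^1}\le\Big\|\partial_x\frac{VS_nV^*}{f'(\theta_x)}\Big\|_{L^1}\le\lambda^{-1}\|\partial_xS_n\|_{L^1}+\Const .
\]
Hence $\|\partial_xS_n\|_{L^1}\le\Const\ve^{-16}$ for all $n$ and $x$.

Finally, we replace the factors of $\bfL^L=\prod_x\cL_x^L$ by $\Pi_x$, one at a time. We then apply \eqref{eq:decay}, in the variable $\theta_x$, to each of the $4N^2$ entries of $S_n$. Recalling \eqref{eq:entries}, we get
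\[
\Big\|\bfL^LS_n-\rho_\star^{\otimes N}\int_{\bT^N}S_n\Big\|_{L^1}\le\sum_x\big\|(\cL_x^L-\Pi_x)S_n\big\|_{L^1}\le\Const N^3\nu^L\ve^{-16}\le\Const\ve .
\]
The lemma now follows from \eqref{eq:repr}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}\label{sec:proofstep}\ \\
In this proof matrices are measured in the trace norm. The maps $\cA=[A,\cdot\,]$ and $\cB_j=[B(\theta^j),\cdot\,]$ have norm at most $\Const$, and $\cS$ has norm at most $4$ by \eqref{eq:entries}. By \eqref{eq:X} we have $X_{j+1}=e^{\ve\cA+\sqrt\ve\cB_j}X_j$, so
\begin{equation}\label{eq:taylor}
X_{j+1}-X_j=\sqrt\ve\,\cB_jX_j+\ve\big(\cA+\tfrac12\cB_j^2\big)X_j+\cO(\ve^{\frac32}).
\end{equation}
In particular,
\begin{equation}\label{eq:slow}
X_j=X_{n-2L}+\cO(\sqrt\ve L)\qquad\text{for }n-2L\le j\le n.
\end{equation}
Summing \eqref{eq:taylor} over $n-L\le j<n$ and using \eqref{eq:slow} yields
\[
X_n=X_{n-L}+\sqrt\ve\sum_{j=1}^L\cB_{n-j}X_{n-2L}+\cO(\ve L^2).
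\]
Now take $j=n$ in \eqref{eq:taylor}. Inserting the last formula in the first term on the right, and \eqref{eq:slow} in the second, we obtain
\begin{equation}\label{eq:back}
X_{n+1}-X_n=\sqrt\ve\,\cB_nX_{n-L}+\ve\,\cT X_{n-2L}+\cO(\ve^{\frac32}L^2),
\end{equation}
where
\[
\cT=\cA+\tfrac12\cB_n^2+\sum_{j=1}^L\cB_n\cB_{n-j}.
\]
The map $\cB_n$ is a function of $\theta^n$, and $\cT$ is a function of $\theta^{n-L}$ with $\|\cT\|\le\Const L$. So Lemma \ref{lem:memory} applies to both terms of \eqref{eq:back}.

Under the invariant density $\rho_\star^{\otimes N}$ the sites are independent and $b$ has mean zero. As $\cB_j=-i\sum_xb(\theta_x^j)[P_x,\cdot\,]$, it follows that $\overline{\cB_n}=0$ and $\overline{\cB_n\cB_{n-j}}=c_j\cS$. By \eqref{eq:gamma}, $\overline\cT=\cA+\gamma\cS+\cO(\nu^L)$, and $\nu^L\le\ve$. Taking expectations in \eqref{eq:back}, and using \eqref{eq:slow} to return from $X_{n-2L}$ to $X_n$, we find
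\[
\bE[X_{n+1}]-\bE[X_n]=\ve(\cA+\gamma\cS)\bE[X_n]+\cO(\ve^{\frac32}L^2).
\]
It remains to multiply by $M$ and take the trace, since $\Tr(M(\cA+\gamma\cS)X)=\Tr((\cG M)X)$ for every $X\in\bM$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hydrodynamic limit}\label{sec:hydro}
We now show that each Fourier mode of the energy decays as \eqref{eq:PDEk} prescribes.

\begin{theorem}\label{thm:mode}
For all $k\in\bZ\setminus\{0\}$ and $t\ge0$,
\[
\big|\xi_N(t,k)-e^{-\widetilde Dk^2t}\xi_N(0,k)\big|\le\Const\Big(\frac{|k|}N+N\sqrt\ve\,L^2\Big).
\]
\end{theorem}

Since $|\xi_N|\le1$, we may assume that $\kappa=2\pi k/N$ satisfies $|\kappa|\le1$. Note also that $|\kappa|\ge N^{-1}$. Let
\[
\sigma=\frac{D\kappa^2}{2\gamma}=\frac{\widetilde Dk^2}{N^2}.
\]
The key fact, proved in Section \ref{sec:corrector}, is that a small correction turns $U$ into an approximate eigenvector of $\cG$.

\begin{proposition}\label{prop:corrector}
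There exists $F\in\bM$ such that
\[
\|F\|\le\Const|\kappa|,\qquad\|\cG(U+F)+\sigma(U+F)\|\le\Const|\kappa|^3 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mode}]
As $U$ commutes with every $P_x$, we have $[U,B]=0$ and $\cG U=[U,A]$. So \eqref{eq:X} and \eqref{eq:shift} give
\begin{equation}\label{eq:balance}
\frac d{dt}\langle U\rangle_t=\langle\cG U\rangle_t,\qquad\|\cG U\|\le\Const|\kappa| .
\end{equation}
In a time $\ve$ the matrix $X$ moves by $\cO(\sqrt\ve)$ in trace norm. Hence
\[
\langle U\rangle_{(n+1)\ve}-\langle U\rangle_{n\ve}=\ve\langle\cG U\rangle_{n\ve}+\cO(|\kappa|\ve^{\frac32}).
\]
We add to this Theorem \ref{thm:step} with $M=F$. By Proposition \ref{prop:corrector}, the numbers $a_n=\langle U+F\rangle_{n\ve}$ are bounded by $\Const$ and satisfy, for $n\ge2L$,
\[
a_{n+1}=e^{-\sigma\ve}a_n+\cO\big(\ve|\kappa|^3+|\kappa|\ve^{\frac32}L^2\big),
\]
where we have used $1-\sigma\ve=e^{-\sigma\ve}+\cO(\ve^2\kappa^4)$. Since $\sum_{j\ge0}e^{-j\sigma\ve}\le\Const\ve^{-1}\kappa^{-2}$ and $|\kappa|^{-1}\le N$, iterating gives
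\begin{equation}\label{eq:iterate}
a_n=e^{-(n-2L)\sigma\ve}a_{2L}+\cO\big(|\kappa|+N\sqrt\ve L^2\big),\qquad n\ge2L.
\end{equation}

Let $r(t)=\langle U\rangle_t-e^{-\sigma t}\langle U\rangle_0$. Since $a_n=\langle U\rangle_{n\ve}+\cO(|\kappa|)$, Equation \eqref{eq:iterate} also holds for the sequence $r(n\ve)$. Moreover $r(0)=0$ and, by \eqref{eq:balance}, $|r'|\le\Const$. Thus $r=\cO(\ve L)$ on $[0,2L\ve]$, and $r$ varies by $\cO(\ve)$ between consecutive multiples of $\ve$. It follows that
\[
\sup_{t\ge0}|r(t)|\le\Const\big(|\kappa|+N\sqrt\ve L^2\big),
\]
and Lemma \ref{lem:mode} concludes the proof.
\end{proof}

\subsection{An approximate eigenvector}\label{sec:corrector}
\begin{proof}[Proof of Proposition \ref{prop:corrector}]
For a $2\times2$ multiplier $M=(m_{ij})$, definition \eqref{eq:gen} becomes
\[
\cG M=\omega\begin{pmatrix}-m_{12}-m_{21}&m_{11}-m_{22}\\m_{11}-m_{22}&m_{12}+m_{21}\end{pmatrix}
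-\gamma\begin{pmatrix}0&m_{12}\\m_{21}&2(m_{22}-\av(m_{22}))\end{pmatrix}.
\]
Consider the bounded multiplier
\[
Z=\begin{pmatrix}\frac1\gamma+\frac\gamma{2\omega^2}&\frac1{2\omega}\\[3pt]\frac1{2\omega}&\frac1\gamma\end{pmatrix}.
\]
Substituting in the above formula we find, for scalar multipliers $v$ and $g$,
\begin{equation}\label{eq:three}
\cG1=0,\qquad\cG(vY)=-\gamma vY,\qquad\cG(gZ)=-g\quad\text{if }\av(g)=0 .
\end{equation}
The first identity is the conservation of energy, and the second is the damping of the current. The third expresses the relaxation of any redistribution of energy among the normal modes. It does the work of both local equilibrium and equipartition.

We choose
\[
v=\omega(\cdot+\kappa)-\omega=\cO(|\kappa|),\qquad g=\gamma^{-1}\big(v^2-\av(v^2)\big)=\cO(\kappa^2).
\]
By \eqref{eq:shift}, $[U,A]=-UvY$. Since $U$ commutes with every $P_x$, it follows that
\[
\cG(UM)=U(\cG M-vYM).
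\]
Take $M=1-\gamma^{-1}vY-gZ$ and $F=UM-U$, so that $\|F\|\le\Const|\kappa|$. By \eqref{eq:three} and $Y^2=-1$,
\[
\cG M=vY+g,\qquad vYM=vY+\gamma^{-1}v^2-vgYZ .
\]
Subtracting, we obtain the exact identity
\[
\cG(U+F)=-\gamma^{-1}\av(v^2)\,U+UvgYZ .
\]
Both $UvgYZ$ and $\sigma F$ have operator norm $\cO(|\kappa|^3)$, so it only remains to compute $\av(v^2)$. We have $v=\kappa\omega'+\cO(\kappa^2)$, and $\av$ is a Riemann sum of mesh $2\pi/N\le|\kappa|$. Hence
\[
\av(v^2)=\frac{\kappa^2}{2\pi}\int_0^{2\pi}\omega'(\zeta)^2d\zeta+\cO(|\kappa|^3)=\gamma\sigma+\cO(|\kappa|^3),
\]
where the integral is evaluated in Appendix \ref{app:D}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Main Theorem \ref{thm:main}}\label{sec:final}
Write $\vf(u)=\sum_k\widehat\vf_ke^{2\pi iku}$, so that $|\widehat\vf_k|\le\|\vf\|_{\cC^7}|k|^{-7}$ for $k\ne0$. The mode $k=0$ does not contribute to the error, because $\xi_N(t,0)=\widehat\cE(t,0)=1$. By \eqref{eq:PDEk} and Theorem \ref{thm:mode}, the quantity to be estimated is at most
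\[
\sum_{k\ne0}|\widehat\vf_k|\,\big|\xi_N(t,k)-\widehat\cE(t,k)\big|
\le\Const\|\vf\|_{\cC^7}\Big\{e^{-\widetilde Dt}\Psi(N;\mu_N)+N^{-1}+N\sqrt\ve L^2\Big\}.
\]
Finally, write $\ve=sN^{-\alpha}$ with $s\in(0,1]$. By \eqref{eq:Lsize},
\[
\begin{split}
N\sqrt\ve L^2&\le\Const N^{1-\frac\alpha2}\sqrt s\,\big((1+\alpha)\ln N+\ln s^{-1}\big)^2\\
&\le\Const(1+\alpha)^2N^{1-\frac\alpha2}(\ln N)^2 .
\end{split}
\]
This proves the theorem.\qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixing for expanding maps}\label{app:decay}
Estimate \eqref{eq:decay} is textbook material, see \cite{Bal00}. For completeness we prove it by the usual coupling argument, in a form similar to that of \cite{KKM19}.

Choose $a>1$ such that $\lambda^{-1}a+\|(1/f')'\|_\infty\le a-1$, and set $\eta=e^{-a}/a$. Let $\cK$ be the cone of positive functions $u\in\cC^1(\bT)$ with $|u'|\le au$. An element $u\in\cK$ of integral $m$ takes values in $[e^{-a}m,e^am]$. By \eqref{eq:L}, $|(\cL u)'|\le(a-1)\cL u$. Thus $\cL u\in\cK$, so $\cL u\ge e^{-a}m$, and
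\[
|(\cL u)'|\le a\,\cL u-e^{-a}m=a(\cL u-\eta m).
\]
That is, $\cL u-\eta m$ belongs to $\cK$ and has integral $(1-\eta)m$.

A nonzero real $u\in\cC^1(\bT)$ with zero integral is the difference $(u+m)-m$ of two elements of $\cK$ of integral $m=2\|u\|_{\cC^1}$. By the above and induction, $\cL^nu$ is the difference of two elements of $\cK$ of integral $(1-\eta)^nm$. Hence
\begin{equation}\label{eq:C1}
\|\cL^nu\|_{\cC^1}\le\Const(1-\eta)^n\|u\|_{\cC^1}\qquad\text{whenever }\int_\bT u=0,
\end{equation}
and this extends to complex $u$ by linearity. Taking $u=\cL1-1$ shows that $\cL^n1$ converges in $\cC^1$ to an invariant probability density $\rho_\star$.

For general $u\in\cC^1(\bT,\bC)$ and $h\in(0,1]$, let $u_h(y)=h^{-1}\int_0^hu(y+s)ds$. This function has the same integral as $u$, and
\[
\|u-u_h\|_{L^1}\le h\|u'\|_{L^1},\qquad\|u_h\|_{\cC^1}\le h^{-1}\big(\|u\|_{L^1}+\|u'\|_{L^1}\big).
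\]
We apply \eqref{eq:C1} to $u_h-\rho_\star\int_\bT u$, and the $L^1$ contraction to $u-u_h$. Choosing $\nu=\sqrt{1-\eta}$ and $h=\nu^n$ yields \eqref{eq:decay}. Since $\cC^1$ is dense in $L^1$, it also follows that $\rho_\star$ is the only invariant probability density.

\section{On the value of $D$}\label{app:D}
The number $D$ in \eqref{eq:PDE} is the root in $(0,1)$ of $D+D^{-1}=2+\omega_0^2$. Therefore $\omega^{-2}$ is a multiple of the Poisson kernel:
\[
\frac1{\omega(\zeta)^2}=\frac D{1-2D\cos\zeta+D^2}=\frac D{1-D^2}\sum_{j\in\bZ}D^{|j|}e^{ij\zeta}.
\]
Since $\omega'(\zeta)=\sin\zeta/\omega(\zeta)$, we conclude that
\[
\frac1{2\pi}\int_0^{2\pi}\omega'(\zeta)^2d\zeta=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos2\zeta}{2\,\omega(\zeta)^2}d\zeta=\frac D{1-D^2}\cdot\frac{1-D^2}2=\frac D2 .
\]

\end{document}
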